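\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{centernot}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\bf P}}
\newcommand{\En}{\mathcal E}
\newcommand{\Co}{\mathcal C}
\newcommand{\Gr}{\mathsf G}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\lr}{\longleftrightarrow}
\newcommand{\nlr}{\mathrel{\centernot\longleftrightarrow}}

\begin{document}

\title{A short proof that percolation has a phase transition\\ on uniformly transient graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Duminil-Copin, Goswami, Raoufi, Severo and Yadin: on a bounded degree graph whose return probabilities are $O(n^{-d/2})$ for some $d>4$, there is $p<1$ at which Bernoulli percolation connects every finite set $S$ to infinity with probability at least $1-\exp[-\frac12\capa(S)]$. The argument applies to any locally finite graph with bounded Green function, and the value of $p$ is explicit. We bound the probability that two sets are disconnected in terms of their effective conductance, by induction on the number of vertices lying in neither set. The only tools are the Dirichlet principle and a union bound over three events.
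\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
The classical way to show that percolation occurs for $p$ close to $1$ is the argument of Peierls \cite{Pei36}, a union bound over all the cutsets that could separate a vertex from infinity. On a general graph these cutsets are hard to enumerate. Duminil-Copin, Goswami, Raoufi, Severo and Yadin \cite{DGRSY20} avoided the enumeration by comparing percolation with the Gaussian Free Field (GFF). Later proofs of their theorem control the cutsets by constructing a random one and estimating its law.

The purpose of this paper is to show that no auxiliary random object is needed. A union bound is enough, provided that it is taken one edge at a time and that a harmonic function chooses the edge.

\paragraph{Main results.}
Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph. Under $\P_p$, edges are open independently with probability $p$, and closed otherwise. For $A,B\subset V$, we write $A\nlr B$ if no open path joins $A$ to $B$, and $A\nlr\infty$ if every open cluster meeting $A$ is finite. The critical parameter $p_c(G)$ is the infimum of those $p$ for which an infinite cluster exists with positive probability.

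Let $(X_k)_{k\ge0}$ be simple random walk on $G$, with law ${\rm P}_x$ when started at $x$, and let $p_n(x,y):={\rm P}_x[X_n=y]$. The \emph{Green function} and the \emph{capacity} of a finite set $S\subset V$ are
\[
\Gr(x,y):=\frac1{\deg(y)}\sum_{n\ge0}p_n(x,y),
\qquad
\capa(S):=\sum_{x\in S}\deg(x)\,{\rm P}_x[X_k\notin S\text{ for all }k\ge1].
\]
Here is the statement that we reprove.

\begin{theorem}[{\cite[Theorem~1.1]{DGRSY20}}]\label{thm:main}
Suppose that $G$ has bounded degree and that, for some $d>4$ and $c>0$,
\begin{equation}\label{eq:H}\tag{H$_d$}
p_n(x,x)\le c\,n^{-d/2}\qquad\text{for all $x\in V$ and $n\ge1$}.
\end{equation}
Then one can find $p<1$ such that all finite sets $S\subset V$ satisfy
\[
\P_p[S\nlr\infty]\le\exp[-\tfrac12\capa(S)].
\]
In particular, $p_c(G)<1$.
\end{theorem}

We prove it in the following stronger form. A graph satisfying \eqref{eq:UT} below for some $R<\infty$ is called \emph{uniformly transient}.

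\begin{theorem}\label{thm:green}
Let $R<\infty$ be such that
\begin{equation}\label{eq:UT}\tag{T$_R$}
\Gr(x,x)\le R\qquad\text{for all }x\in V.
\end{equation}
Then, for every $p\ge1-3^{-(4R+1)}$ and every finite $S\subset V$,
\[
\P_p[S\nlr\infty]\le 3^{-4R\,\capa(S)}.
\]
\end{theorem}

Theorem~\ref{thm:main} follows at once. Indeed, as soon as $d>2$, \eqref{eq:H} gives \eqref{eq:UT} with $R:=1+c\sum_{n\ge1}n^{-d/2}$, and $4R\log3\ge\frac12$ since $R\ge1$. Moreover $\capa(\{x\})=1/\Gr(x,x)>0$ (see Section~\ref{sec:energy}), so that $p_c(G)<1$. The bound on the degrees is not used.

In \cite{DGRSY20}, Theorem~\ref{thm:main} is combined with known geometric results to obtain $p_c<1$ for bounded degree graphs of isoperimetric dimension larger than $4$, and for quasi-transitive graphs of super-linear growth, as conjectured by Benjamini and Schramm \cite{BS96}. Those deductions apply unchanged and we do not repeat them.

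\paragraph{Existing results.}
The work preceding \cite{DGRSY20} is surveyed in the introduction of that paper. The proof given there relates the GFF to percolation in a random environment through the Edwards--Sokal coupling. It then removes the environment scale by scale, using a finite-range decomposition of the field and a differential inequality.

Easo, Severo and Tassion \cite{EST25} proved that $p_c<1$ on every uniformly transient graph, so what is new in Theorem~\ref{thm:green} is the proof and the explicit constants. They show that a given minimal cutset of size $n$ is, with probability at least $K^{-n}$, the outer boundary of a piece of random walk. This bounds the number of such cutsets by $K^n$. The lower bound rests on a covering lemma for Markov chains, itself proved using random multigraphs and Eulerian subgraphs. They also sketch a second proof, based on the GFF and on a connectivity estimate for positively associated measures.

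More recently, $p_c<1$ was established for graphs of isoperimetric dimension larger than $1$ in \cite{Cut26a,Cut26b}; we know these notes through the account in \cite{HST26}. There the random cutset is produced by a variant of Karger's contraction algorithm, and its law is estimated in terms of the isoperimetric profile. Hartarsky, Severo and Teixeira \cite{HST26} extended the method to weighted graphs. These results cover recurrent graphs such as $\mathbb Z^2$, which ours does not. To obtain Theorem~\ref{thm:main} from them, one must in addition turn \eqref{eq:H} into an isoperimetric inequality.

Our one analytic ingredient is not new. It says that forcing a harmonic function to change its value at one vertex costs a definite amount of energy. We borrowed it from online learning, where the number of mistakes made in predicting the labels of a graph is bounded in terms of a cut size and an effective resistance; see Herbster and Pontil \cite{HP06} and, for prediction by harmonic interpolation, Herbster and Lever \cite{HL09}. In percolation, the closest argument that we know is due to Bassil \cite[Section~4]{Bas26}. He uses the same increment of conductance, with the same threshold $1/2$, to build greedily a small set inside a \emph{fixed} vertex cutset. That set then enters a GFF argument in the style of \cite{EST25}. Our contribution is to fix no cutset, to let both sides grow, and to run the recursion on the disconnection probability itself.

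\paragraph{Strategy of the proof.}
Suppose that $A\nlr B$, and let $K$ be the set of vertices connected to $A$. We guess that $K$ is the set $U=\{h>1/2\}$, where $h$ is the voltage equal to $1$ on $A$ and to $0$ on $B$, and we test this guess on an edge $xy$ with $x\in U$ and $y\notin U$. If the guess is wrong at $x$ or at $y$, we add that vertex to the correct side, and the effective conductance between the sides grows by at least $1/(4R)$. If it is right at both, we add both, and one more edge joins the two sides. Thus there are three outcomes, and each raises a single potential $\Phi$ by at least $1$. This is why the bound $3^{-\Phi}$ propagates. When no edge is left to test, the conductance is at most the number of edges joining the two sides, and all of these edges are closed.

\paragraph{Open problems.}
Replacing each edge of the $3$-regular tree by a path of length $k$ yields a graph on which $\sup_x\Gr(x,x)$ is of order $k$ and $1-p_c=1-2^{-1/k}$ is of order $1/k$. Theorem~\ref{thm:green} only gives a lower bound on $1-p_c$ which is exponentially small in $R$, and we do not know the correct order in general.

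\begin{problem}
Is there a universal $a>0$ such that \eqref{eq:UT} with $R\ge1$ implies $p_c(G)\le1-a/R$?
\end{problem}

Our induction uses the conductance only through a few formal properties, which suggests a second question.

\begin{problem}
Find a potential for which the same induction covers all graphs of isoperimetric dimension larger than $1$.
\end{problem}

\paragraph{Notation.}
For disjoint $A,B\subset V$, let $E(A,B)$ be the set of edges with one endpoint in $A$ and the other in $B$. We write $A^c:=V\setminus A$ and $\partial A:=E(A,A^c)$, and $x\sim y$ when $xy\in E$. From now on, \eqref{eq:UT} is in force.

\paragraph{Organization of the paper.}
Section~\ref{sec:energy} recalls, with proofs, two standard facts about electrical networks. Section~\ref{sec:split} contains the induction and the proof of Theorem~\ref{thm:green}.

\section{Dirichlet energy and capacity}\label{sec:energy}

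For finitely supported $f,g:V\to\mathbb R$, set
\[
\En(f,g):=\sum_{xy\in E}(f(x)-f(y))(g(x)-g(y)),\qquad\En(f):=\En(f,f),
\]
each edge being counted once. As $G$ is infinite and connected, this is an inner product.

By a \emph{pair} we mean two disjoint sets $(A,B)$ of vertices such that $B^c$ is finite. The finitely many vertices outside $A\cup B$ are called \emph{free}. The functions equal to $1$ on $A$ and to $0$ on $B$ form a finite-dimensional affine space $\mathcal F(A,B)$. The \emph{effective conductance} of the pair is
\[
\Co(A,B):=\min\{\En(f):f\in\mathcal F(A,B)\},
\]
and its \emph{voltage} is the minimizer. Enlarging $A$ or $B$ shrinks $\mathcal F(A,B)$, hence cannot decrease $\Co(A,B)$.

\begin{proposition}\label{prop:energy}
Let $(A,B)$ be a pair with voltage $h$. Then $\Co(A,B)\ge\capa(A)$, and for all $f\in\mathcal F(A,B)$ and $z\in V$,
\begin{equation}\label{eq:increment}
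\En(f)\ge\Co(A,B)+\frac{(f(z)-h(z))^2}{R}.
\end{equation}
\end{proposition}

Both assertions come from the Dirichlet principle (see e.g.\ \cite[Chapter~2]{LP16}), in the following form.

\begin{lemma}\label{lem:dirichlet}
If $f$ is finitely supported and equal to $1$ on $S$, then $\En(f)\ge\capa(S)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
The first assertion is the lemma applied to $h$. For the second, note that the walk started at $z$ visits $z$ a geometric number of times, with mean $1/{\rm P}_z[X_k\ne z\text{ for all }k\ge1]$. Hence $\capa(\{z\})=1/\Gr(z,z)\ge1/R$, and by the lemma and homogeneity, $\En(g)\ge g(z)^2/R$ for every finitely supported $g$. Now $h$ is the orthogonal projection of $0$ on $\mathcal F(A,B)$, so $\En(f)=\En(h)+\En(f-h)$ by Pythagoras' theorem. Take $g=f-h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dirichlet}]
Let $\Lambda$ be the support of $f$, and let $u(x)$ be the probability that the walk started at $x$ visits $S$ before $\Lambda^c$, time $0$ included. Then $u=1$ on $S$, $u=0$ on $\Lambda^c$, and $\sum_{y\sim x}(u(x)-u(y))=0$ for $x\in\Lambda\setminus S$. For both $g=f$ and $g=u$, summation by parts gives
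\[
\En(g,u)=\sum_{x\in V}g(x)\sum_{y\sim x}(u(x)-u(y))=\sum_{x\in S}\sum_{y\sim x}(1-u(y)).
\]
Thus $\En(f,u)=\En(u)$, and so $\En(f)=\En(u)+\En(f-u)\ge\En(u)$. Finally, $1-u(y)$ is at least the probability that the walk started at $y$ never visits $S$, so the last sum in the display is at least $\capa(S)$.
\end{proof}

\section{Splitting the disconnection event}\label{sec:split}

Define the \emph{potential} of a pair by
\[
\Phi(A,B):=4R\,\Co(A,B)+|E(A,B)|.
\]
Neither term decreases when $A$ or $B$ is enlarged.

\begin{proposition}\label{prop:main}
If $p\ge1-3^{-(4R+1)}$, then every pair $(A,B)$ satisfies
\[
\P_p[A\nlr B]\le3^{-\Phi(A,B)}.
\]
\end{proposition}

We first check that this is all we need.

\begin{proof}[Proof of Theorem~\ref{thm:green}]
For any finite $\Lambda\supset S$, Propositions~\ref{prop:main} and~\ref{prop:energy} give
\[
\P_p[S\nlr\Lambda^c]\le3^{-4R\,\Co(S,\Lambda^c)}\le3^{-4R\,\capa(S)}.
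\]
As $\Lambda$ increases to $V$, the event $\{S\nlr\Lambda^c\}$ increases to $\{S\nlr\infty\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We argue by induction on the number of free vertices. Let $h$ be the voltage of $(A,B)$ and set $U:=\{h>1/2\}$, so that $A\subset U\subset B^c$.

\paragraph{Case 1:} \emph{Every edge of $\partial U$ belongs to $E(A,B)$.}
\medbreak
This includes the base case, since $U=A=B^c$ when no vertex is free. As $\mathbf 1_U\in\mathcal F(A,B)$, we have $\Co(A,B)\le\En(\mathbf 1_U)=|\partial U|\le|E(A,B)|$. If $A\nlr B$, then all edges of $E(A,B)$ are closed. Therefore
\[
\P_p[A\nlr B]\le(1-p)^{|E(A,B)|}\le3^{-(4R+1)|E(A,B)|}\le3^{-\Phi(A,B)}.
\]

\paragraph{Case 2:} \emph{Some edge $xy$, with $x\in U$ and $y\notin U$, does not belong to $E(A,B)$.}
\medbreak
Then $x\notin B$, $y\notin A$, and at least one of $x$ and $y$ is free. Consider
\[
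(A,\,B\cup\{x\}),\qquad(A\cup\{y\},\,B),\qquad(A\cup\{x\},\,B\cup\{y\}),
\]
and call them the \emph{children} of $(A,B)$, omitting the first if $x\in A$ and the second if $y\in B$. Each child $(A',B')$ is a pair with fewer free vertices than $(A,B)$, and
\begin{equation}\label{eq:gain}
\Phi(A',B')\ge\Phi(A,B)+1.
\end{equation}
Indeed, the voltage of the first child is $0$ at $x$, where $h>1/2$, and the voltage of the second is $1$ at $y$, where $h\le1/2$. For these two, \eqref{eq:increment} gives $\Co(A',B')\ge\Co(A,B)+1/(4R)$. For the third, $E(A',B')$ contains the new edge $xy$.

Now suppose that $A\nlr B$, and let $K$ be the union of the open clusters meeting $A$, so that $A\subset K\subset B^c$. Either $x\notin K$, or $y\in K$, or else $x\in K$ and $y\notin K$. Accordingly, the first, second or third child is present and satisfies $A'\subset K\subset(B')^c$. Since no open edge leaves $K$, this child satisfies $A'\nlr B'$. By a union bound, the induction hypothesis and \eqref{eq:gain},
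\[
\P_p[A\nlr B]\le\sum_{\text{children }(A',B')}\P_p[A'\nlr B']\le3\cdot3^{-\Phi(A,B)-1}=3^{-\Phi(A,B)}.\qedhere
\]
\end{proof}

The proof of Theorems~\ref{thm:main} and~\ref{thm:green} is complete. We end by noting that the same induction recovers two further results of \cite{EST25}, with explicit constants.

\begin{remark}[Surface-order decay]
Fix a finite set $S$ and let $\chi(S):=\min\{|\partial K|:K\supset S\text{ finite}\}$. Write $1-p=t\,3^{-(4R+1)}$ with $t\in(0,1]$. For pairs with $S\subset A$, Case~1 gives the bound $t^{\chi(S)}3^{-\Phi(A,B)}$, because $|E(A,B)|\ge|\partial U|\ge\chi(S)$. Case~2 preserves the constant factor $t^{\chi(S)}$. Hence
\[
\P_p[S\nlr\infty]\le\big(3^{4R+1}(1-p)\big)^{\chi(S)}.
\]
For a ball of radius $r$ in $\mathbb Z^d$ with $d\ge3$, the exponent has order $r^{d-1}$, while the capacity has order $r^{d-2}$. An improvement of this kind was asked for in \cite[Problem~1.6]{DGRSY20}.
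\end{remark}

\begin{remark}[Counting cutsets]
Fix $o\in V$. Let $\Pi$ be a finite set of edges whose removal leaves $o$ in a finite component $K_\Pi$, and which is minimal with this property. By minimality, $\partial K_\Pi=\Pi$. For pairs with $o\in A$, let $Z(A,B)$ be the sum of $3^{-(4R+1)|\Pi|}$ over those $\Pi$ for which $A\subset K_\Pi\subset B^c$. Then $Z(A,B)\le3^{-\Phi(A,B)}$, by the same induction. In Case~1, any such $\Pi$ satisfies $\partial U\subset E(A,B)\subset\Pi$, so $\Pi=E(A,B)=\partial U$ by minimality, and the sum has at most one term. Case~2 applies with $K_\Pi$ in place of $K$. Taking $A=\{o\}$ and letting $B^c$ increase to $V$, we find that at most $3^{(4R+1)n}$ of these cutsets have size $n$. This is a quantitative form of \cite[Theorem~2]{EST25}.
\end{remark}

\end{document}
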